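\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lk}{\operatorname{lk}}

\title{Exotic surfaces from the homological grading on Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hayden and Sundberg that Khovanov homology
detects exotic pairs of surfaces of every genus in the 4-ball, bounded by infinitely many
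asymmetric knots. The surfaces are told apart by duality and the homological grading.
No chain is followed through the movie of a slice disk, and no computer is used.
\end{abstract}

\maketitle

\section{Introduction}

A smooth oriented surface $\Sigma\subset B^4$ with boundary $K$ determines a homomorphism
$\Kh(\Sigma)\colon \Kh(K;\zz)\to\zz$ on Khovanov homology \cite{khovanov}. Up to sign, this
map depends only on the smooth isotopy class of $\Sigma$ rel boundary
\cite{jacobsson,barnatan,mww}. Hayden and Sundberg discovered that it is not a topological
invariant. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{hs}}]\label{thm:main}
Fix $g\geq0$. Infinitely many knots $K\subset S^3$ bound two smooth, orientable surfaces
$\Sigma,\Sigma'\subset B^4$ of genus $g$ which are topologically isotopic rel boundary and
satisfy $\Kh(\Sigma)\neq\pm\Kh(\Sigma')$. In particular, the surfaces are not smoothly
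isotopic rel boundary. These knots may all be taken to have trivial symmetry group, and then
no smooth isotopy of $B^4$ takes $\Sigma$ to $\Sigma'$.
\end{thm}

Here is the idea for $g=0$. Let $R$ be the square knot and $-R$ its reversed mirror image.
The knot $R\#{-R}$ has two evident slice disks: one is obtained by spinning $R$ through a half
turn, and the other by slicing each summand separately. Their Whitehead doubles are
topologically isotopic. Now the untwisted 2-cable of $R$ has a nonzero Khovanov class in
negative homological degree, namely the extreme state of an adequate diagram, and this class
lifts to the Whitehead double of $R$. The first disk detects the class, because spinning
induces a nondegenerate pairing. The second disk does not, because it passes through an
unlink, whose homology lies in degree zero.

\smallskip

\textbf{Connections with earlier proofs} \
The proof in \cite{hs} starts from a cycle, found by experiment, for a particular
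17-crossing knot, and evaluates it frame by frame along a slice disk. The disk groups are
obtained from handle diagrams, and asymmetry is certified with SnapPy.
The closest work to ours is that of Guth, Hayden, Kang and Park \cite{ghkp}, from which we take
the use of Whitehead doubled disks; see also \cite{hkmps} for doubled Seifert surfaces.
They prove a general doubling theorem in knot Floer homology, while in Khovanov homology
they treat the double of $m(9_{46})$ by means of an explicit cycle. Sano \cite{sano} obtains
exotic doubled disks from a machine computation of equivariant Rasmussen invariants.
In the proof below, the only chain-level facts needed are $m(x\otimes x)=0$,
$\Delta(x)=x\otimes x$ and $\varepsilon(x)=1$, and all genera are treated at once.

Some other ideas are borrowed. Juh\'asz and Zemke \cite{jz} used duality to study spun disks in
knot Floer homology, and Yoon \cite{yoon} studies the Khovanov maps of spun disks after
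precomposing with a saddle, as we do. Raising the genus with positive bands and destroying
symmetry with a ribbon concordance both come from \cite{hs}.

\smallskip

\textbf{Connections with hyperbolic knots} \
In place of SnapPy, we prove that \emph{every} knot has infinitely many asymmetric band sums
with a split unknot (Proposition~\ref{prop:asym}). This is close to results of Kawauchi
\cite{kawauchi:imitation} and Silver--Whitten \cite{sw}, which we do not use. Our argument
rests on general theorems of Myers and Thurston. The price is that our knots are larger than
those of \cite{hs}, and the asymmetric ones are not given by explicit diagrams.

\section{Preliminaries}

We use rational coefficients. This suffices, since the rational maps are obtained from the
integral ones by tensoring with $\qq$. Superscripts on $\Kh$ denote homological degree; the
quantum grading plays no role.

\subsection{Link cobordisms and duality}\label{subsec:duality}
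An oriented link cobordism $F\colon L_0\to L_1$ induces a map
$\Kh(F)\colon\Kh(L_0)\to\Kh(L_1)$ that preserves homological degree. Up to sign, these maps
are invariant under smooth isotopy rel boundary (written $\simeq$), respect composition, and
take split unions to tensor products \cite{khovanov,jacobsson,barnatan}. We regard a surface in
$B^4$ as a cobordism from its boundary to $\emptyset$; see \cite{mww} for invariance in this
setting.

Let $L$ be a link in the half-space $\{r<0\}$ of $\rr^3=\{(r,p):r\in\rr,\ p\in\rr^2\}$, and let
$-L$ be its reflection in the plane $r=0$, with reversed orientation. The \emph{half-spin} of
$L$ is the union of annuli
\[
A(L)=\{(r\cos\theta,\,p,\,-r\sin\theta) : (r,p)\in L,\ 0\le\theta\le\pi\}
\subset\rr^3\times[0,\infty).
\]
It is a cobordism $L\sqcup-L\to\emptyset$. The following is a standard property of TQFTs.

\begin{lem}\label{lem:dual}
For each nonzero $\beta\in\Kh(L)$, there is $\beta^*\in\Kh(-L)$ with
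$\Kh(A(L))(\beta\otimes\beta^*)\neq0$.
\end{lem}

\begin{proof}
Let $A^*\colon\emptyset\to-L\sqcup L$ be the half-spin of $-L$ read backwards, and write
$\Kh(A^*)(1)=\sum_i u_i\otimes v_i$. The composite
$(A(L)\sqcup\id)\circ(\id\sqcup A^*)\colon L\to L$ is swept out by carrying $L$ along an
S-shaped curve in the plane spanned by $r$ and time. Straightening the curve gives the product
cobordism. Hence $\pm\beta=\sum_i\Kh(A(L))(\beta\otimes u_i)\,v_i$, and one of the $u_i$ will
serve as $\beta^*$.
\end{proof}

\subsection{The extreme state}
We use the same letter for a link and a chosen diagram of it. The Khovanov complex of $L$ is
generated by the smoothings of $L$ with each loop labeled $1$ or $x$. A generator with $k$
$1$-smoothings has degree $k-n_-$, where $n_-$ is the number of negative crossings. At a
positive crossing, the $0$-smoothing is the oriented one. Merges, splits and deaths act by maps
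$m$, $\Delta$ and $\varepsilon$ satisfying
\[
m(x\otimes x)=0,\qquad \Delta(x)=x\otimes x,\qquad \varepsilon(x)=1.
\]
Let $\xi(L)$ be the all-$0$ smoothing with every loop labeled $x$. Call $L$ \emph{adequate}
if, in this smoothing, every crossing joins two different loops.

We need two local cobordisms. The first \emph{removes a positive kink} by a Reidemeister~I
move. When the kink is $0$-smoothed, its chain map applies $\varepsilon$ to the small loop
\cite[\S4.3]{barnatan}. The second \emph{resolves a positive crossing}: a saddle beside the
crossing turns it into a positive kink, which is then removed. This replaces the crossing by
its oriented smoothing. Both parts of the next lemma are well known; compare
\cite{khovanov:patterns} and \cite[Theorem~4]{plamenevskaya}.

\begin{lem}\label{lem:xi}
\textup{(a)} If $L$ is adequate, then $\xi(L)$ represents a nonzero class in $\Kh^{-n_-}(L)$.

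\textup{(b)} If $L'$ is obtained from $L$ by removing a positive kink or resolving a positive
crossing, then the induced chain map sends $\xi(L)$ to $\pm\xi(L')$.
\end{lem}

\begin{proof}
(a) Each term of the differential merges two $x$-labeled loops, so $\xi(L)$ is a cycle. It is
not a boundary, as the complex vanishes in lower degrees.
(b) The saddle, if there is one, splits off a small loop, and $\Delta(x)=x\otimes x$. Removing
the kink erases the small loop, and $\varepsilon(x)=1$.
\end{proof}

\section{Distinguishing the surfaces}\label{sec:kh}

\subsection{Two disks and their parallels}
Let $R$ be the square knot, drawn as the closure of the braid $\sigma_1^3\sigma_2^{-3}$. It is
slice, and this diagram has writhe zero. The diagram is also adequate, being reduced and
alternating. Place $R$ in $\{r<0\}$ so that $r|_R$ attains its maximum at a single,
nondegenerate critical point, the \emph{tip}.

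For a framed knot or surface $X$, let $X^{(2)}$ be the union of $X$ with an oppositely oriented
push-off. Knots are given the Seifert framing, which extends over any slice disk. In
particular, $R^{(2)}$ is the blackboard parallel of $R$.

The movie of the annulus $A(R)$ begins with a saddle $S\colon R\sqcup-R\to J=R\#{-R}$ joining
the tip to its mirror image. The rest of the movie is a slice disk $D$ for $J$. In the same
way, $A(R^{(2)})$ begins with two saddles $S^{(2)}\colon R^{(2)}\sqcup-R^{(2)}\to J^{(2)}$ at
the tip, and the rest is $D^{(2)}$. Thus
\begin{equation}\label{eq:D}
D^{(2)}\circ S^{(2)}= A(R^{(2)}).
\end{equation}

Next choose a concordance $C$ from $R$ to an unknot. After straightening $C$ along an arc, we
may assume that it is stationary outside a ball $Q\subset\{r<0\}$ which contains all of $R$
except a short arc around the tip, and which misses the saddles. The framing of $R$ extends to
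a framing of $C$ that is also stationary outside $Q$: the part of $C$ over $Q$ is a square,
and the framing is prescribed on only three sides. Since concordance preserves linking number,
$C^{(2)}$ ends at the two-component unlink.

Let $D'$ be the slice disk for $J$ that first runs $C$ inside $Q$ and then caps off the
remaining copy of $-R$ with a slice disk $E$. As the saddles miss $Q$, they can be performed
after $C^{(2)}$ instead of before it. Keeping the name $S^{(2)}$ for them, we get
\begin{equation}\label{eq:D'}
D'^{(2)}\circ S^{(2)}\simeq E^{(2)}\circ S^{(2)}\circ\big(C^{(2)}\sqcup\id\big).
\end{equation}

\subsection{Surfaces of every genus}\label{subsec:surfaces}
Fix $g\geq0$. Choose a short crossingless segment of $R$ away from the tip. Replace the two
strands of $R^{(2)}$ along it by the tangle in Figure~\ref{fig:tangle}: a clasp with two
positive crossings, with the torus knot $T_{2,2g+1}$ tied into one strand. We draw this local
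knot by closing up one strand of the braid $\sigma_1^{2g+1}$. Call the result $W_g(R)$. The
same replacement in $J^{(2)}$ gives the knot
\[
K_g=\Wh(J)\,\#\,T_{2,2g+1},
\]
where $\Wh$ denotes the positive untwisted Whitehead double.

\begin{figure}[ht]\centering
\begin{tikzpicture}[thick,scale=.85,over/.style={preaction={draw=white,line width=4pt}}]
\draw[->] (.2,0) arc (0:-90:.6) -- (-3.2,-.6);
\draw[->] (-.2,0) arc (180:90:.6) -- (1.4,.6);
\draw[over] (-3.2,.6) -- (-.4,.6) arc (90:0:.6);
\draw[over] (1.4,-.6) -- (.4,-.6) arc (270:180:.6);
\node[draw,fill=white] at (-1.8,.6) {\small $T_{2,2g+1}$};
\begin{scope}[xshift=7cm]
\draw[->] (-3.2,.6) -- (1.4,.6);
\draw[->] (1.4,-.6) -- (-3.2,-.6);
\draw (0,0) circle (.25);
\draw (-1.8,1.25) ellipse (.7 and .25);
\draw[gray] (0,.25)--(0,.6) (0,-.25)--(0,-.6)
  (-2.25,.6)--(-2.25,1.06) (-1.35,.6)--(-1.35,1.06);
\node[gray] at (-1.8,.8) {\small$\cdots$};
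\end{scope}
\end{tikzpicture}
\caption{The inserted tangle, whose $2g+3$ crossings are all positive, and its all-$0$
smoothing. Gray arcs mark the crossings.}\label{fig:tangle}
\end{figure}

There is a local cobordism from this tangle back to the two parallel strands. First resolve
$2g$ crossings of the local knot and remove the remaining kink. Then resolve one crossing of
the clasp and remove the remaining kink. This defines cobordisms
\[
B_R\colon W_g(R)\to R^{(2)}\qquad\text{and}\qquad B_J\colon K_g\to J^{(2)}.
\]
Our surfaces are
\[
\Sigma_g=D^{(2)}\circ B_J\qquad\text{and}\qquad\Sigma'_g=D'^{(2)}\circ B_J .
\]
Each is oriented, is bounded by the knot $K_g$, and consists of two disks and $2g+1$ bands.
So each is connected of genus $g$.

\begin{lem}\label{lem:class}
There is a class $\alpha\in\Kh^{-12}(W_g(R))$ whose image
$\beta=\Kh(B_R)(\alpha)\in\Kh^{-12}(R^{(2)})$ is nonzero.
\end{lem}

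\begin{proof}
The all-$0$ smoothing of $R^{(2)}$ is the parallel of the all-$0$ smoothing of $R$
(cf.\ \cite{lt}). Near a crossing of $R$ it consists of four parallel arcs, which lie on four
different loops because $R$ is adequate. Each of the four crossings there joins two of these
arcs, so $R^{(2)}$ is adequate. Exactly two of the four crossings are negative, so
$n_-=12$. The inserted tangle adds two small loops to the smoothing, and each of its crossings
joins a new loop to an old one. So $W_g(R)$ is adequate too, again with $n_-=12$. By
Lemma~\ref{lem:xi}, we may take $\alpha=[\xi(W_g(R))]$, and then
$\beta=\pm[\xi(R^{(2)})]\ne0$.
\end{proof}

\begin{thm}\label{thm:diff}
There is a class $\phi\in\Kh(K_g)$ with $\Kh(\Sigma_g)(\phi)\neq0$ and
$\Kh(\Sigma'_g)(\phi)=0$.
\end{thm}

\begin{proof}
The two saddles of $S^{(2)}$ lie away from the inserted tangle. They therefore also define a
cobordism $\widetilde S\colon W_g(R)\sqcup-R^{(2)}\to K_g$, and
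$B_J\circ\widetilde S\simeq S^{(2)}\circ(B_R\sqcup\id)$. Take $\alpha$ and $\beta$ from
Lemma~\ref{lem:class} and $\beta^*$ from Lemma~\ref{lem:dual}, and put
$\phi=\Kh(\widetilde S)(\alpha\otimes\beta^*)$. Then
\[
\Kh(B_J)(\phi)=\pm\Kh(S^{(2)})(\beta\otimes\beta^*).
\]
By \eqref{eq:D} and \eqref{eq:D'},
\begin{align*}
\Kh(\Sigma_g)(\phi)&=\pm\Kh(A(R^{(2)}))(\beta\otimes\beta^*),\\
\Kh(\Sigma'_g)(\phi)&=\pm\Kh(E^{(2)}\circ S^{(2)})\big(\Kh(C^{(2)})(\beta)\otimes\beta^*\big).
\end{align*}
The first is nonzero by the choice of $\beta^*$. The second vanishes because
$\Kh(C^{(2)})(\beta)$ lies in $\Kh^{-12}$ of an unlink, which is zero.
\end{proof}

\section{Exotic pairs}

It remains to find a topological isotopy and to remove the symmetries of the boundary. As in
\cite{hs,ghkp}, the isotopy is supplied by the following theorem.

\begin{thm}[{Conway--Powell \cite[Theorem 1.2]{cp}}]\label{thm:cp}
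If two slice disks in $B^4$ for the same knot both have complements with infinite cyclic
fundamental group, then they are topologically ambiently isotopic rel boundary.
\end{thm}

\begin{prop}\label{prop:top}
For every $g\geq0$, there is a topological ambient isotopy rel boundary from $\Sigma_g$ to
$\Sigma'_g$.
\end{prop}

\begin{proof}
These surfaces are obtained from the disks $\Sigma_0$ and $\Sigma_0'$ by attaching the same
cobordism $K_g\to K_0$ in a collar. So it is enough to check that Theorem~\ref{thm:cp} applies
to the two disks; compare \cite[Proposition~2.1]{ghkp}.

In a tubular neighborhood $D\times B^2$ we have $D^{(2)}=D\times\{p_1,p_2\}$. Let $m_1,m_2$ be
the oriented meridians of the two sheets, and $\mu$ the meridian $\partial B^2$ of $D$. By van
Kampen's theorem,
\[
\pi_1(B^4\setminus D^{(2)})=
\big(\pi_1(B^4\setminus D)*\langle m_1,m_2\rangle\big)\big/\big(\mu=m_1m_2^{-1}\big).
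\]
The disk $\Sigma_0$ is obtained by attaching one twisted band, whose core is the segment from
$p_1$ to $p_2$ in a normal disk. This adds a 2-handle to the exterior \cite[\S6.2]{gs}, with
relation $m_1=m_2$. The relation kills $\mu$, which normally generates $\pi_1(B^4\setminus D)$.
What is left is $\langle m_1\rangle\cong\zz$. The same argument applies to $D'$ and $\Sigma_0'$.
\end{proof}

The \emph{symmetry group} $\Sym(K)$ is the group of diffeomorphisms of the pair $(S^3,K)$
modulo isotopy through such diffeomorphisms. The next two statements are proved in the
appendix.

\begin{lem}\label{lem:rel}
Let $\Sigma,\Sigma'\subset B^4$ be smooth, properly embedded surfaces bounded by a knot $K$
with $\Sym(K)$ trivial. If a diffeomorphism of $B^4$ takes $\Sigma$ to $\Sigma'$, then
$\Sigma\simeq\Sigma'$.
\end{lem}

\begin{prop}\label{prop:asym}
Let $K\sqcup O$ be the split union of an arbitrary knot $K$ and an unknot $O$. Infinitely many
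knots with trivial symmetry group are obtained by joining $K$ to $O$ with a band.
\end{prop}

To carry our class to these knots, we use the following.

\begin{thm}[Levine--Zemke \cite{lz}]\label{thm:lz}
If a concordance $V$ is built from births and saddles, and $\overline V$ is its reverse, then
$\Kh(\overline V)\circ\Kh(V)=\pm\id$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:asym} to $K_g$, and let $K$ be any of the infinitely many resulting
knots. A birth and a saddle give a concordance $V\colon K_g\to K$. Set
$\Sigma=\Sigma_g\circ\overline V$ and $\Sigma'=\Sigma'_g\circ\overline V$. These surfaces have
genus $g$ and boundary $K$, and they are topologically isotopic rel boundary by
Proposition~\ref{prop:top}. By Theorems~\ref{thm:diff} and~\ref{thm:lz}, the class
$\Kh(V)(\phi)$ is killed by $\Kh(\Sigma')$ but not by $\Kh(\Sigma)$. Hence
$\Kh(\Sigma)\neq\pm\Kh(\Sigma')$ over $\qq$, and so over $\zz$, and $\Sigma\not\simeq\Sigma'$.
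By Lemma~\ref{lem:rel}, no diffeomorphism of $B^4$ takes $\Sigma$ to $\Sigma'$, so no smooth
isotopy does.
\end{proof}

\appendix

\section{Isotopies and asymmetric knots}

\subsection{From diffeomorphisms to isotopies}
The following argument is standard; compare \cite[Appendix A]{hs} and \cite[\S2]{nahm}.

\begin{proof}[Proof of Lemma~\ref{lem:rel}]
Let $F$ be the diffeomorphism. We may assume that $F$, $\Sigma$ and $\Sigma'$ are products in a
collar of $S^3$. The restriction $F|_{S^3}$ is isotopic to the identity through diffeomorphisms
of $(S^3,K)$. Inserting this isotopy in the collar, we arrange that $F$ is supported in a ball
$B_0\subset\operatorname{int}B^4$ and still takes $\Sigma$ to $\Sigma'$. Choose an isotopy
$G_s$ of $B^4$ rel boundary, with $G_0=\id$, that shrinks $B_0$ to a ball disjoint from
$\Sigma$. Then $G_sFG_s^{-1}(\Sigma)$ is an isotopy rel boundary from $\Sigma'$ to $\Sigma$.
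\end{proof}

\subsection{Asymmetric band sums}
We will choose a band whose complement is hyperbolic after three unknots are removed, and then
twist along these unknots.

A compact, connected, orientable 3-manifold with nonempty boundary is \emph{excellent} if it is
irreducible, boundary-irreducible, atoroidal and anannular, and is not a ball. We use the
following general facts; all manifolds in them are compact, connected and orientable.

\begin{enumerate}
\item[(H1)] A proper arc in a 3-manifold with no sphere boundary components is homotopic rel
endpoints to an arc with excellent exterior \cite[Theorem~1.1]{myers}.

\item[(H2)] Let $X$ be obtained by cutting a 3-manifold $M$ along a proper nonseparating
surface $P$ with $\chi(P)<0$. If $X$ is excellent, and both the two copies of $P$ and the
closure of their complement in $\partial X$ are incompressible in $X$, then $M$ is excellent
\cite[\S2]{myers}.

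\item[(H3)] An excellent manifold bounded by tori has a finite-volume hyperbolic interior
\cite{thurston:bulletin}. If some cusps are filled along slopes that all tend to infinity, the
result is eventually hyperbolic. The cores of the fillings are then geodesics whose lengths
tend to zero, while the lengths of all other primitive closed geodesics stay bounded below
\cite[Chapter 5]{thurston:notes}.

\item[(H4)] The isometry group of a finite-volume hyperbolic interior is finite, and maps
isomorphically to $\operatorname{Out}(\pi_1)$. For a hyperbolic knot $K$, the natural map from
$\Sym(K)$ to this group is injective. These follow from the theorems of Mostow--Prasad and
Waldhausen; see \cite[Chapter~10]{kawauchi:survey}.
\end{enumerate}

Let $c_1$ and $c_2$ be small meridians of $K$ and $O$, bounding meridian disks $\delta_1$ and
$\delta_2$. The group $\pi_1(S^3\setminus(c_1\cup c_2))$ is free on meridians $a$ and $b$ of
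$c_1$ and $c_2$, which we orient to be freely homotopic to $K$ and $O$. An oriented band sum of
$K$ and $O$ along an arc $\gamma$ represents the conjugacy class of $awbw^{-1}$, where $w$ is
the word read along $\gamma$. Choose $\gamma$ in the exterior of $K\cup O\cup c_1\cup c_2$ so
that $w=ba$. By (H1), we may assume that the exterior $X$ of
$K\cup\gamma\cup O\cup c_1\cup c_2$ is excellent. Let $K'$ be an oriented band sum along
$\gamma$. It represents
\[
u=ababa^{-1}b^{-1}.
\]
Let $c_3$ be a small circle around the band, bounding a disk $\delta_3$ that meets the band in
a cocore and misses $\delta_1\cup\delta_2$. Write $M$ for the exterior of
$K'\cup c_1\cup c_2\cup c_3$. Let $T_i\subset\partial M$ be the torus around $c_i$, with
meridian $\mu_i$ and longitude $\lambda_i$. Note that
\[
\lk(K',c_1)=\lk(K',c_2)=1,\qquad \lk(K',c_3)=\lk(c_1,c_3)=0.
\]

\begin{lem}\label{lem:hyp}
The interior of $M$ is hyperbolic.
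\end{lem}

\begin{proof}
Cutting $M$ along the pair of pants $P=\delta_3\cap M$ gives the exterior of
$K'\cup\delta_3\cup c_1\cup c_2$. Both $K'\cup\delta_3$ and $K\cup\text{band}\cup O$ collapse
to the union of $K'$ with the cocore, and the latter complex also collapses to
$K\cup\gamma\cup O$. So the cut manifold is $X$. Its boundary is incompressible. It consists of
$T_1$, $T_2$, and a genus-two surface divided into two copies of $P$ and three annuli. No piece
is a disk, so all the pieces are incompressible in $X$. Now apply (H2) and (H3).
\end{proof}

From now on we take the boundary tori of $M$ to be horospherical.

\begin{lem}\label{lem:rigid}
An orientation-preserving isometry $f$ of $M$ that preserves each cusp and its meridian slope
is the identity.
\end{lem}

\begin{proof}
The map $f$ extends to an orientation-preserving homeomorphism of $S^3$ that preserves each
link component. By the linking numbers, it either reverses all of $K',c_1,c_2$ or preserves all
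of their orientations.

Suppose it reverses them. By a theorem of Nielsen \cite[Proposition~I.4.5]{ls}, an outer
automorphism of the free group $\langle a,b\rangle$ is determined by its abelianization. So
$f$ acts, up to conjugation, by $a\mapsto a^{-1}$ and $b\mapsto b^{-1}$. Since it takes $u$ to
a conjugate of $u^{-1}$, the word $u$ is conjugate to its own reversal $b^{-1}a^{-1}baba$. Both
words are cyclically reduced, but the single letter $a^{-1}$ is followed by $b^{-1}$ in one and
by $b$ in the other. This is a contradiction.

Thus $f$ fixes the classes $\lk(\,\cdot\,,K')$ and $\lk(\,\cdot\,,c_1)$ in $H^1(M;\zz)$. As $f$
has finite order, we can average to represent them by $f$-invariant closed 1-forms. Integrating
these forms gives a map $\Theta\colon M\to\rr^2/\zz^2$ for which $\Theta\circ f-\Theta$ is
constant. Both classes vanish on $T_3$, so $\Theta|_{T_3}$ lifts to a map
$\widetilde\Theta\colon T_3\to\rr^2$. The difference
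$\widetilde\Theta\circ f-\widetilde\Theta$ is a constant in $\rr^2$, and it is zero because $f$
has finite order. Hence $\Theta\circ f=\Theta$ on all of $M$.

The two classes restrict to a basis of $H^1(T_1;\zz)$. It follows that $\Theta|_{T_1}$ has
degree $\pm1$, and that the Euclidean isometry $f|_{T_1}$ acts trivially on homology. So
$f|_{T_1}$ is a translation, say of order $k$. Since $\Theta|_{T_1}$ factors through the
$k$-fold covering $T_1\to T_1/f$, we get $k=1$. An isometry that fixes a boundary torus
pointwise is the identity.
\end{proof}

The last step is the short-geodesic argument of Kojima \cite{kojima}, which is also used in
\cite{hs}.

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
For $n\geq1$, fill $T_i$ along the slope $\mu_i+n^i\lambda_i$, where $i=1,2,3$. The result is
the exterior of the knot $K'_n\subset S^3$ obtained from $K'$ by $-n^i$ full twists along each
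of the disjoint disks $\delta_i$. Each disk meets $K\sqcup O$ at most once, so the twisting
leaves $K\sqcup O$ in place and changes only the band. Thus $K'_n$ is a band sum of $K$ and
$O$. By (H3), it is hyperbolic for large $n$, and the length of its shortest geodesic tends to
zero. So the $K'_n$ include infinitely many distinct knots.

Suppose that $\Sym(K'_n)$ is nontrivial for infinitely many $n$. For each large such $n$, (H4)
gives an isometry $h_n\neq\id$ of $S^3\setminus K'_n$ that preserves the meridian slope. By
(H3) it permutes the three cores, so it restricts to a diffeomorphism of their complement, the
interior of $M$. This restriction is homotopic to an isometry $f_n$ of $M$. We have
$f_n\neq\id$, since otherwise $h_n$ would induce an inner automorphism of $\pi_1(M)$, and hence
of its quotient $\pi_1(S^3\setminus K'_n)$.

The isometry group of $M$ is finite, so a single $f\neq\id$ equals $f_n$ for infinitely many
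$n$. It preserves the cusp of $K'$ and its meridian slope, and for all these $n$ it permutes
the slopes $\mu_i+n^i\lambda_i$. Their lengths grow like $n$, $n^2$ and $n^3$, so $f$ preserves
each $T_i$. The action of $f$ on $H_1(T_i)$ then has infinitely many eigendirections, so it is
$\pm\id$. Hence $f$ preserves orientation and every meridian slope, which contradicts
Lemma~\ref{lem:rigid}. We conclude that $\Sym(K'_n)$ is trivial for all large $n$.
\end{proof}

\end{document}
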